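\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\cplx}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\hfr}{\mathfrak{h}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\oscr}{\mathcal{O}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\ncal}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{subsection}

\begin{document}

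\title[Harish-Chandra Series for Rational Cherednik Algebras]{A Short Proof of the Howlett-Lehrer Theorem for Rational Cherednik Categories $\oscr$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Losev and Shelley-Abrahamson identified the Harish-Chandra series in the category $\oscr$ of a rational Cherednik algebra with module categories over generalized Hecke algebras. For finite Coxeter groups they showed, case by case, that these algebras are Iwahori-Hecke algebras extended by diagram automorphisms. We give a short proof of both results, which uses no classification of finite-dimensional modules and no twisted group algebras. It also shows that their $2$-cocycle is trivial for every complex reflection group, so that their presentation of the generalized Hecke algebra holds unconditionally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

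Let $W$ be a finite complex reflection group acting on a vector space $\hfr$, and let $H_c(W,\hfr)$ be its rational Cherednik algebra \cite{EG}. The $KZ$ functor of \cite{GGOR} describes the simple modules of full support in the category $\oscr_c(W,\hfr)$ in terms of the Hecke algebra of $W$. The induction and restriction functors of Bezrukavnikov and Etingof \cite{BE} sort all the simple modules into Harish-Chandra series. A series is labeled by a parabolic subgroup $W'$ and a finite-dimensional simple module $L$ over the Cherednik algebra of $W'$, and it consists of the simple objects of a subquotient category $\overline{\oscr}_{c,W',L}$.

Losev and Shelley-Abrahamson \cite{LSA} described these subquotients, in analogy with the theorem of Howlett and Lehrer \cite{HL} for finite groups of Lie type. Let $X^\circ\subset\hfr$ be the set of points with stabilizer $W'$, and let $I$ be the stabilizer of $L$ in $N_W(W')/W'$. Their main theorem has two parts. For arbitrary $W$, there is an equivalence
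$$\overline{\oscr}_{c,W',L}\cong\hcal\text{-mod}_{f.d.},\qquad \hcal=\End(\ind L)^{opp},\qquad \dim\hcal=\#I,$$
and $\hcal$ is a quotient of a twisted group algebra of $\pi_1(X^\circ/I)$ in which each generator of monodromy $T_Y$ satisfies a polynomial relation $P_Y(T_Y)=0$. These relations present $\hcal$ provided that a certain dimension bound holds \cite[Theorems 3.2.4 and 3.3.6]{LSA}. When $W$ is a Coxeter group, $I$ is all of $N_W(W')/W'$, the twisting cocycle is trivial, and
$$\hcal\cong I^{comp}\ltimes\mathsf{H}_q(I^{ref}),$$
where $I^{ref}$ is the maximal reflection subgroup of $I$ and $I^{comp}$ is the stabilizer of a chamber \cite[Theorems 4.1.1 and 4.2.14]{LSA}.

The proof of the first part in \cite{LSA} rests on partial $KZ$ functors, the transitivity theorem of Gordon and Martino \cite{GM}, and the biadjointness of induction and restriction \cite{Lo,Sh}. The second part is checked for each Coxeter type in turn. That check draws on classifications of finite-dimensional modules, such as \cite{BEG,SS}, and on Howlett's description of normalizers \cite{How}.

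We prove both parts without any of these inputs, in Theorems \ref{general} and \ref{coxeter}. There are three simplifications. First, the class of $L$ in the Grothendieck group is a virtual character of $W'$ that vanishes off the elliptic elements. This determines $\res\ind L$. In the Coxeter case it also shows that $I$ is maximal, whatever $L$ may be, because the normalizer fixes each elliptic class. Second, we remove the cocycle at the outset, by extending the lowest weight of $L$ inside a general linear group, where $W$ and $c$ play no role. This works for all complex reflection groups and gives the presentation
$$\hcal\cong\cplx[\pi_1(X^\circ/I)]/\langle P_Y(T_Y)\rangle$$
with no twist and no hypothesis, which appears to be new. Third, we replace the partial $KZ$ functor by one vector bundle with an explicit connection. Transitivity then reduces to an identity between Dunkl operators.

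The overall plan is that of \cite{LSA}, modeled in turn on \cite{GGOR}: prove that monodromy surjects onto $\hcal$, find relations in corank 1, fill in the inessential hyperplanes after rescaling, and count dimensions. The connection we use is due to Bezrukavnikov and Etingof \cite[Proposition 3.20]{BE}, and Wilcox \cite{Wi} proved its regularity. The localization in Section \ref{localization} and the formula on standard modules appear in Griffeth-Gusenbauer-Juteau-Lanini \cite[Section 3]{GGJL}. Lemma \ref{relation} is a direct proof of the one consequence of \cite{GM} that is needed. The extension of characters through wreath products is standard in Harish-Chandra theory, see e.g.\ \cite{MS}. Lemma \ref{fuse} is a form of the theorem that elliptic classes never fuse \cite[Theorem 3.2.11]{GP}, \cite{AHN}, and we include a short proof.

For Coxeter groups, the only classification we use is the list of Coxeter diagrams. For the other reflection groups we also quote the description of their normalizers in the general linear group \cite{BMM} and, as in \cite{LSA}, the freeness of their Hecke algebras \cite{Et}. The computation of the parameters $q$ and the tables in \cite{LSA} are separate from the main theorem, and we do not rederive them, although Proposition \ref{parameters} gives another formula for $q$.

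Section \ref{background} states the results we quote. Section \ref{monodromy} treats arbitrary complex reflection groups, and Section \ref{coxeter-section} treats Coxeter groups.

\section{Background and Definitions}\label{background}

\subsection{Rational Cherednik Algebras and Characters}
Let $S$ be the set of reflections in $W\subset GL(\hfr)$, and let $c:S\to\cplx$ be invariant under conjugation. For $s\in S$, choose a nonzero $\alpha_s\in\hfr^*$ with $s(\alpha_s)=\epsilon_s\alpha_s$ and $\epsilon_s\neq1$, and put $k_s=2c_s/(1-\epsilon_s)$. The algebra $H_c(W,\hfr)$ is the subalgebra of $D(\hfr_{reg})\rtimes W$ generated by $\cplx[\hfr]$, $W$ and the Dunkl operators
$$y_W=\partial_y-\sum_{s\in S}k_s\frac{\alpha_s(y)}{\alpha_s}(1-s),\qquad y\in\hfr.$$
The category $\oscr_c(W,\hfr)$ consists of the modules that are finitely generated over $\cplx[\hfr]$ and on which the $y_W$ act locally nilpotently.

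We recall from \cite{GGOR} that this is a highest weight category. Its standard modules $\Delta(\tau)=\cplx[\hfr]\otimes\tau$ and their simple quotients $L(\tau)$ are indexed by the irreducible representations $\tau$ of $W$. Every object is graded by the generalized eigenspaces of the Euler element $\sum_i x_i(y_i)_W+\sum_s k_s(1-s)$, where $x_i,y_i$ are dual bases. The lowest weight space of $\Delta(\tau)$ and of $L(\tau)$ is $\tau$, and its weight $h_\tau$ is the scalar by which $\sum_sk_s(1-s)$ acts on $\tau$. The assignment $[\Delta(\tau)]\mapsto\tau$ identifies the Grothendieck group with the group of virtual characters of $W$. We write $\chi_M$ for the virtual character of a module $M$. It determines the composition factors of $M$.

A \emph{parabolic subgroup} $W'$ is the stabilizer $W_b$ of a point $b\in\hfr$. By Steinberg's theorem it is generated by reflections. The $W'$-stable decomposition $\hfr=\hfr_{W'}\oplus\hfr^{W'}$ gives $H_c(W',\hfr)=H_c(W',\hfr_{W'})\otimes D(\hfr^{W'})$. An element $w\in W'$ is \emph{elliptic} if $\hfr^w=\hfr^{W'}$, that is, if it lies in no proper parabolic subgroup of $W'$. From now on we assume $\hfr^W=0$.

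\subsection{Localization, Restriction and Induction}\label{localization}
Let $W'$ be parabolic and put $\delta=\prod_{s\in S\setminus W'}\alpha_s$. This polynomial is nonzero exactly at the points whose stabilizer lies in $W'$. The Dunkl operators of $W'$ and $W$ are related by
\begin{equation}\label{dunkl}
y_{W'}=y_W+\sum_{s\in S\setminus W'}k_s\frac{\alpha_s(y)}{\alpha_s}(1-s).
\end{equation}
Let $R=\cplx[\hfr][\delta^{-1}]$. By \eqref{dunkl} and the inclusion $[y_{W'},R]\subset RW'$, the subspace $R\cdot H_c(W,\hfr)=R\otimes_{\cplx[\hfr]}H_c(W,\hfr)$ of $D(\hfr_{reg})\rtimes W$ is stable under left multiplication by $y_{W'}$. It is also stable under $N_W(W')$. Tensoring with an $H_c(W,\hfr)$-module $M$, we see that $M[\delta^{-1}]$ is an $N_W(W')$-equivariant $H_c(W',\hfr)$-module, and that \eqref{dunkl} holds on the image of $M$.

\begin{theorem}[\cite{BE}]\label{BE}
For each point $b$ with stabilizer $W'$ there are exact functors $\res_b:\oscr_c(W,\hfr)\to\oscr_c(W',\hfr_{W'})$ and $\ind_b:\oscr_c(W',\hfr_{W'})\to\oscr_c(W,\hfr)$ such that:

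(1) $\ind_b$ is right adjoint to $\res_b$.

(2) On virtual characters, $\res_b$ and $\ind_b$ are ordinary restriction and induction.

(3) The completions at the point $b$ of $M[\delta^{-1}]$ and of $\res_bM\otimes\cplx[\hfr^{W'}]$ are naturally isomorphic $H_c(W',\hfr)$-modules.
\end{theorem}

Exactness, (1) and (2) are \cite[Proposition 3.9, Theorem 3.10, Proposition 3.14]{BE}. Part (3) is the definition of $\res_b$, written out by means of \cite[Theorem 3.2]{BE}; see \cite[Sections 1.6--1.8]{Sh}. From (2) and (3) we get
\begin{equation}\label{support}
b\in\supp M\iff\chi_M|_{W_b}\neq0.
\end{equation}
In particular, a module $K$ in $\oscr_c(W',\hfr_{W'})$ is finite-dimensional if and only if $\chi_K$ vanishes off the elliptic elements.

\subsection{Connections and Braid Groups}\label{braids}
We use the following facts from \cite[Chapter II]{De}. Regular flat connections on a smooth variety are closed under subquotients and extensions, and they are equivalent to local systems. A connection on a trivial bundle is regular if its connection form is $\sum_iA_i\,df_i/f_i$, with constant matrices $A_i$ and invertible functions $f_i$. On a curve, the monodromy around a regular singular point is determined up to conjugacy by the formal connection over $\cplx((t))$.

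Let a finite group $I\subset GL(X)$ preserve the complement $Z$ of finitely many linear hyperplanes in $X$, and let $z\in Z$. Write $\pi_1(Z;I)$ for the group of pairs $(g,\gamma)$, where $g\in I$ and $\gamma$ is a homotopy class of paths from $z$ to $g^{-1}z$. It is an extension of $I$ by $\pi_1(Z)$, and it equals $\pi_1(Z/I)$ if the action is free. For a removed hyperplane $Y$, let $I_Y$ be its pointwise stabilizer, a cyclic group of order $e_Y$. Take a general point $a\in Y$ and a vector $v$ spanning an $I_Y$-stable complement to $Y$. The small arc $a+\varepsilon e^{2\pi i\theta/e_Y}v$, $0\leq\theta\leq1$, defines the \emph{generator of monodromy} $T_Y\in\pi_1(Z;I)$ up to conjugacy. Filling in the hyperplanes with $e_Y=1$ replaces $\pi_1(Z;I)$ by its quotient by the normal subgroup generated by their $T_Y$ \cite[Proposition A1]{BMR}.

If $I$ is a reflection group and $Z$ is the complement of its reflection hyperplanes, then $\pi_1(Z;I)$ is the braid group $B_I$. Let $Q_Y$ be monic polynomials of degree $e_Y$ with $Q_Y(0)\neq0$ that depend only on the orbit of $Y$. Then the Hecke algebra $\cplx B_I/\langle Q_Y(T_Y)\rangle$ has dimension $\#I$ \cite{Et}. For real $I$ this is classical. In that case $B_I$ is the Artin group, with generators $T_s$ indexed by the walls of a chamber containing $z$ \cite{Br}. Here $T_s$ follows the segment from $z$ to $sz$, making a positive half-turn around the wall. The relations $(T_s-1)(T_s+q_s)=0$ then define the Iwahori-Hecke algebra $\mathsf{H}_q(I)$.

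\section{Endomorphism Algebras and Monodromy}\label{monodromy}

\noindent\textbf{Notation}: Fix a parabolic subgroup $W'$ and a finite-dimensional simple module $L=L(\lambda)$ over $H'=H_c(W',\hfr_{W'})$. Put $X=\hfr^{W'}$, let $X^\circ\subset X$ be the set of points with stabilizer $W'$, and fix $b\in X^\circ$. We abbreviate $\res_b$ and $\ind_b$ to $\res$ and $\ind$. The normalizer $N=N_W(W')$ is the setwise stabilizer of $X$. It acts on $H'$, and the twist ${}^nL$ is $L({}^n\lambda)$. Let $N_L\subset N$ be the stabilizer of $L$, or equivalently of $\lambda$. The \emph{inertia group} $I=N_L/W'$ acts freely on $X^\circ$. Finally, put $\Gamma=\pi_1(X^\circ/I)$ and $\hcal=\End(\ind L)^{opp}$.

\subsection{Harish-Chandra Series}

\begin{definition}
Let $\oscr_{c,W',L}\subset\oscr_c(W,\hfr)$ consist of the modules $M$ supported on $WX$ such that $\res M$ is a direct sum of twists ${}^nL$, $n\in N$. Let $\overline{\oscr}_{c,W',L}$ be its quotient by the kernel of $\res$. Let $\dcal\subset\oscr_c(W,\hfr)$ consist of the modules $M$ such that all composition factors of $\res M$ are finite-dimensional and have lowest weight $h_\lambda$. For $M\in\dcal$, put $V(M)=\Hom_{H'}(L,\res M)$.
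\end{definition}

The first two categories are those of \cite{LSA}, and $V$ is their functor $KZ_L$. The larger category $\dcal$ is convenient because membership in it depends only on $\chi_M|_{W'}$.

\begin{proposition}\label{series}
(1) The module $\res M$ is semisimple for all $M\in\dcal$. The categories $\oscr_{c,W',L}\subset\dcal$ are Serre subcategories and contain $\ind L$.

(2) The functor $V$ is exact, its endomorphism algebra is $\hcal$, and $\dim\hcal=\#I$. It induces an equivalence $\overline{\oscr}_{c,W',L}\cong\hcal\text{\rm-mod}_{f.d.}$.

(3) Every simple object of $\oscr_c(W,\hfr)$ gives a nonzero object of $\overline{\oscr}_{c,W',L}$ for some pair $(W',L)$, which is unique up to conjugacy.
\end{proposition}

\begin{proof}
(1) Let $K=\res M$, and let $K_0$ be its generalized weight space of weight $h_\lambda$. The Dunkl operators kill $K_0$, and the weight $h_\lambda$ occurs in every nonzero subquotient of $K$. So the natural map $\Delta(K_0)\to K$ is onto and kills the radical, in which this weight does not occur. Thus $K$ is semisimple. Since $h_{{}^n\lambda}=h_\lambda$, it follows that $\oscr_{c,W',L}\subset\dcal$ are Serre subcategories.

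We have $\chi_{\ind L}(w)=(\#W')^{-1}\sum_g\chi_L(g^{-1}wg)$, summed over the $g\in W$ with $g^{-1}wg\in W'$. In a nonzero term $g^{-1}wg$ is elliptic, so $\hfr^w=gX$. By \eqref{support}, $\ind L$ is therefore supported on $WX$. For $w\in W'$, the equality $\hfr^w=gX$ forces $g\in N$. Hence $\chi_{\res\ind L}=\sum_{n\in N/W'}\chi_{{}^nL}$, and $\ind L$ lies in $\oscr_{c,W',L}$.

(2) By semisimplicity, $V$ is exact and
$$V(M)\cong\Hom(\res M,L)^*\cong\Hom(M,\ind L)^*.$$
So $\ind L$ is injective in $\dcal$, and $\End(V)=\hcal$ by Yoneda's lemma. The character of $\res\ind L$ gives $\dim\hcal=\dim V(\ind L)=\#I$. Now let $J$ be an injective object in a $\cplx$-linear abelian category with finite lengths and finite-dimensional Hom spaces. It is standard that $\Hom(\bullet,J)^*$ identifies the quotient by its kernel with $\End(J)^{opp}\text{-mod}_{f.d.}$. Apply this to $\ind L\in\oscr_{c,W',L}$. On that category $V$ and $\res$ have the same kernel, because $\chi_M|_{W'}$ is $N$-invariant.

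(3) Given a simple $M$, choose $W'$ minimal with $\chi_M|_{W'}\neq0$. Then $\res M$ is nonzero and finite-dimensional. If $L$ is a simple quotient of it, adjunction embeds $M$ in $\ind L$. For uniqueness, the support of $M$ determines $W'$ up to conjugacy, and $\chi_M|_{W'}$ then determines the $N$-orbit of $L$.
\end{proof}

\subsection{Extending the Lowest Weight}

\begin{lemma}\label{extend}
Let $E=\hfr_{W'}$, and let $\ncal$ be the normalizer of $W'$ in $GL(E)$. Every irreducible representation $\lambda$ of $W'$ extends to its stabilizer $\ncal_\lambda$ in $\ncal$.
\end{lemma}

\begin{proof}
Suppose first that $W'$ is irreducible. The scalars in $W'$ act on $\lambda$ by a character. Extending this character to $\cplx^\times$ gives an $\ncal_\lambda$-invariant extension of $\lambda$ to $\cplx^\times W'$. The obstruction to extending further lies in $H^2(\ncal_\lambda/\cplx^\times W',\cplx^\times)$. This group vanishes if $\ncal/\cplx^\times W'$ is cyclic or isomorphic to $S_3$, since all Sylow subgroups are then cyclic.

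If $W'$ is real, an element of $\ncal$ can be rescaled to an isometry of the real form, and then multiplied by an element of $W'$ so that it preserves a chamber. So $\ncal/\cplx^\times W'$ is a quotient of the automorphism group of a connected Coxeter diagram, which is $1$, $\ints/2\ints$ or $S_3$. In general, $\ncal/\cplx^\times W'$ is cyclic or $S_3$ unless $W'=G(3,3,3)$ \cite[3.13]{BMM}; see also \cite[Section 3]{MM}. The group $G(3,3,3)$ has order $54$. Its irreducible representations are $1$, $\det$, $E$, $E^*$, $E\otimes\det$, $E^*\otimes\det$, and the four $2$-dimensional constituents of $E\otimes E^*$, which occur there once each. Each of these is a full isotypic component of a representation of $GL(E)$. That component is stable under $\ncal_\lambda$ and gives the extension.

For reducible $W'$, write $(W',E,\lambda)$ as a product of irreducible triples. The group $\ncal$ permutes the irreducible summands of $E$. If the distinct isomorphism types $(W_j,E_j,\lambda_j)$ occur $m_j$ times, then $\ncal_\lambda\cong\prod_j(\ncal_j)_{\lambda_j}\wr S_{m_j}$. Extend each $\lambda_j$ as above, and let $S_{m_j}$ permute the factors of $\lambda_j^{\otimes m_j}$.
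\end{proof}

Pulling back along $N_L\to\ncal_\lambda$, we regard $\lambda$ from now on as a representation of $N_L$. Then $N_L$ acts on $\Delta(\lambda)$ and on $L$ compatibly with $H'$. The cocycle of \cite{LSA} is the obstruction to such an action on $L$, so it is trivial.

\subsection{The Monodromy Map}
For $M\in\oscr_c(W,\hfr)$, put $M^\circ=M[\delta^{-1}]$. This is an $N$-equivariant module over $H'\otimes D(X)$. Let $\mfr\subset\cplx[\hfr_{W'}]$ be the ideal of the origin. Then $M^\circ/\mfr M^\circ$ is the restriction of the coherent sheaf $M$ to $X^\circ$, and the operators $y_{W'}$, $y\in X$, give it a flat connection. Hence
$$\vcal(M)=\Hom_{W'}(\lambda,M^\circ/\mfr M^\circ)$$
is an $I$-equivariant vector bundle with flat connection on $X^\circ$. The functor $\vcal$ is right exact. By \eqref{dunkl}, $\vcal(\Delta(\tau))$ is the trivial bundle with fiber $\Hom_{W'}(\lambda,\tau)$ and connection
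\begin{equation}\label{KZ}
d+\sum_{s\in S\setminus W'}k_s\frac{d\alpha_s}{\alpha_s}(1-s).
\end{equation}
This connection is regular. Every $M$ is filtered by quotients of standard modules, so every $\vcal(M)$ is regular.

By Theorem \ref{BE}(3), the fiber of $\vcal(M)$ at $b$ is $\Hom_{W'}(\lambda,\res M/\mfr\res M)$. For $M\in\dcal$ this is $V(M)$, because $\res M$ is semisimple and $L(\sigma)/\mfr L(\sigma)=\sigma$ for all $\sigma$. Monodromy therefore defines an algebra homomorphism
$$\phi:\cplx\Gamma\to\End(V)=\hcal.$$

\begin{proposition}\label{surjective}
The map $\phi$ is surjective.
\end{proposition}

\begin{proof}
We claim that for $M\in\dcal$, every $\Gamma$-stable subspace $U\subset V(M)$ is $V(M')$ for some submodule $M'\subset M$. Granting this, choose $M$ so that $V(M)$ is the regular module $\hcal$, and take $U=\phi(\cplx\Gamma)$. Then $U$ is a left ideal containing $1$, so $U=\hcal$.

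To prove the claim, note that $\chi_M$ vanishes on the proper parabolic subgroups of $W'$. By \eqref{support}, $M^\circ$ is supported on $X^\circ$, so it embeds in the product of its completions at the points of $X^\circ$. By Theorem \ref{BE}(3) and Proposition \ref{series}(1), $H'$ acts on these through a fixed finite-dimensional semisimple quotient. Thus
$$M^\circ=\bigoplus_\sigma L(\sigma)\otimes\vcal_\sigma$$
for certain $D(X)$-modules $\vcal_\sigma$. Reduction modulo $\mfr$ shows that $\vcal_\lambda=\vcal(M)$.

By regularity, $U$ is the fiber of an $I$-stable algebraic flat subbundle $\ucal\subset\vcal(M)$. Put
$$K=\sum_{n\in N}n(L\otimes\ucal)\subset M^\circ.$$
This subspace is stable under $N$ and $H_c(W',\hfr)$. It is stable under $\delta^{-1}$, because $\delta$ is congruent to a unit of $\cplx[X^\circ]$ modulo $\mfr$, and $\mfr$ acts nilpotently. Its $L$-isotypic part is $L\otimes\ucal$, because $N_L$ preserves $L\otimes\ucal$ and the other elements of $N$ move it to other isotypic parts. Writing $\overline{m}$ for the image of $m\in M$ in $M^\circ$, define
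$$M'=\{m\in M:\overline{wm}\in K\text{ for all }w\in W\}.$$
This is stable under $W$ and $\cplx[\hfr]$. For $m\in M'$, formula \eqref{dunkl} gives $\overline{y_Wm}\in K$ for all $y$. Since $wy_Wm=(wy)_Wwm$, it follows that $M'$ is a submodule.

Clearly $(M')^\circ\subset K$. Conversely, suppose $\overline m\in K$, and consider $w(\delta^jm)=w(\delta)^jwm$. If $w\in N$, its image lies in $K$. If $w\notin N$, then $w(\delta)$ vanishes on $X$, since $W'\not\subset wW'w^{-1}$. So $w(\delta)$ acts nilpotently on $M^\circ$, and the image is zero for large $j$. Hence $\delta^jm\in M'$ for large $j$. Therefore $(M')^\circ=K$ and $V(M')=U$.
\end{proof}

\subsection{Relations From Corank 1}\label{corank}
Let $Y$ be one of the hyperplanes removed from $X$ to form $X^\circ$. Let $a\in Y$ be a general point and $W''$ its stabilizer. Then $Y=\hfr^{W''}$, and $X\cap\hfr_{W''}$ is a line $\cplx v$ complementary to $Y$ in $X$. Everything above applies to $(W'',\hfr_{W''})$ in place of $(W,\hfr)$, with the same $L$ and the same extension of $\lambda$. We mark the resulting objects with double primes. The role of $X^\circ$ is played by $\cplx^\times v$, and that of $I$ by $(N_L\cap W'')/W'=I_Y$. So $\Gamma''$ is infinite cyclic, with positive generator $T$. By Propositions \ref{series} and \ref{surjective},
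$$\hcal''=\cplx[T^{\pm1}]/\langle P_Y(T)\rangle$$
for a unique monic polynomial $P_Y$ of degree $e_Y$ with $P_Y(0)\neq0$. By transport of structure, $P_Y$ depends only on the $I$-orbit of $Y$.

\begin{lemma}\label{relation}
The element $P_Y(T_Y)$ lies in the kernel of $\phi$.
\end{lemma}

\begin{proof}
Let $M\in\dcal$ and $M''=\res_aM$. The characters of $M$ and $M''$ agree on $W'$, so $M''\in\dcal''$, and $P_Y(T)$ kills $V''(M'')$. It suffices to show that $T_Y$ acting on $V(M)$ is conjugate to $T$ acting on $V''(M'')$. These operators are the monodromies at $t=0$ of $\vcal(M)$ along the line $a+tv$ and of $\vcal''(M'')$ along the line $tv$, after descent to the coordinate $t^{e_Y}$. Both connections are regular. So we need only an $I_Y$-equivariant isomorphism between them over $\cplx((t))$.

The homomorphism $\cplx[\hfr]\to\cplx((t))$, $f\mapsto f(a+tv)$, factors through the completion at $a$. Hence Theorem \ref{BE}(3), applied at $a$, gives an isomorphism
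$$\cplx((t))\otimes_{\cplx[\hfr]}M\cong\cplx((t))\otimes_{\cplx[\hfr_{W''}]}M''$$
that commutes with $N_L\cap W''$. The connection on the left is induced by $v_{W'}$. Subtract \eqref{dunkl} for $W''$ from \eqref{dunkl} for $W'$, and note that $\alpha_s(v)/\alpha_s$ becomes $1/t$ for $s\in W''\setminus W'$. This gives
$$\nabla_v(1\otimes m)=1\otimes v_{W''}m+t^{-1}\otimes\sum_{s\in(S\cap W'')\setminus W'}k_s(1-s)m$$
for $m\in M$, and by continuity for $m$ in the completion of $M$ at $a$. For $m\in M''\otimes1$, this is the formula that defines the connection on the right. Applying $\Hom_{W'}(\lambda,\bullet)$ finishes the proof.
\end{proof}

\subsection{The Presentation}
Let $I^{ref}\subset I$ be the subgroup generated by the $I_Y$. Since $I$ acts freely on $X^\circ$, this subgroup contains all the reflections of $I$ on $X$. Its reflection hyperplanes are the $Y$ with $e_Y>1$. Let $X^{reg}\supset X^\circ$ be their complement.

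\begin{theorem}\label{general}
For every complex reflection group $W$ and all $c$, $W'$ and $L$, the functor $V$ induces an equivalence $\overline{\oscr}_{c,W',L}\cong\hcal\text{\rm-mod}_{f.d.}$, and $\phi$ induces an isomorphism
$$\cplx[\pi_1(X^\circ/I)]/\langle P_Y(T_Y)\rangle\cong\hcal$$
of algebras of dimension $\#I$. Here $Y$ runs over the hyperplanes removed from $X$ to form $X^\circ$.
\end{theorem}

\begin{proof}
Call the left-hand side $A$. By Propositions \ref{series} and \ref{surjective} and Lemma \ref{relation}, it remains to show that $\dim A\leq\#I$.

Choose a root $e^{2\pi ir_Y/e_Y}$ of each $P_Y$, with $r_Y\in\cplx$ constant on $I$-orbits, and let $\alpha_Y$ be a linear equation of $Y$. The closed form $\omega=\sum_Yr_Y\,d\alpha_Y/\alpha_Y$ is $I$-invariant. So $\kappa(\gamma)=\exp\int_\gamma\omega$ is a character of $\Gamma$, and $\kappa(T_Y)$ is the chosen root. The automorphism $\gamma\mapsto\kappa(\gamma)\gamma$ of $\cplx\Gamma$ takes $P_Y(T_Y)$ to a nonzero multiple of $Q_Y(T_Y)$, where $Q_Y$ is monic of degree $e_Y$ and $Q_Y(1)=0$. When $e_Y=1$, the new relation is $T_Y=1$. By Section \ref{braids},
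\begin{equation}\label{filled}
A\cong\cplx[\pi_1(X^{reg};I)]/\langle Q_Y(T_Y):e_Y>1\rangle.
\end{equation}
The group $\pi_1(X^{reg};I)$ contains $B_{I^{ref}}$ with index $[I:I^{ref}]$. The image of $\cplx B_{I^{ref}}$ in $A$ is a quotient of a Hecke algebra of $I^{ref}$, so it has dimension at most $\#I^{ref}$. Hence $\dim A\leq\#I$.
\end{proof}

\section{Coxeter Groups}\label{coxeter-section}

In this section $W$ is a finite Coxeter group and $\hfr$ is the complexification of its real reflection representation. We keep the notation of Section \ref{monodromy}.

\subsection{The Inertia Group}

\begin{lemma}\label{fuse}
Every $n\in N$ preserves each conjugacy class of elliptic elements of $W'$.
\end{lemma}

\begin{proof}
We may assume that $W$ is irreducible and that $W'$ is a proper standard parabolic subgroup. After multiplying $n$ by an element of $W'$, we may assume that it acts on $W'$ by a diagram automorphism. An element of $W'$ is elliptic if and only if its component in each irreducible factor is elliptic. A factor of type $A$ has only one elliptic class, the long cycles. So these factors can be ignored, however $n$ permutes them.

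Any other factor contains the unique branch node or the unique labeled edge of the diagram of $W$. Hence there is at most one such factor, and $n$ preserves it. Its type is $E_6$, $E_7$, $H_3$, $I_2(5)$, $B_m$ or $D_m$. In the first four types, every diagram automorphism is trivial or is conjugation by the longest element. In types $B_m$ and $D_m$, an elliptic element $w$ is a product of disjoint negative cycles, say of lengths $a_1,\dots,a_r$. Its characteristic polynomial $\prod_i(t^{a_i}+1)$ determines these lengths, and hence the class of $w$ in $B_m$. This class does not split in $D_m$, because a negative cycle of $w$ commutes with $w$ and lies outside $D_m$. Since conjugation by $n$ preserves characteristic polynomials, it preserves the class of $w$.
\end{proof}

\subsection{The Presentation by Iwahori-Hecke Algebras}
The group $I$ preserves the real form $X_\real$ of $X$. So $e_Y\leq2$ for all $Y$, and $I^{ref}$ is a real reflection group. Fix a chamber $C\subset X_\real$ of $I^{ref}$, and let $I^{comp}$ be its stabilizer in $I$. Then $I=I^{comp}\ltimes I^{ref}$, and $I^{comp}$ permutes the simple reflections of $I^{ref}$.

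\begin{theorem}\label{coxeter}
Let $W$ be a finite Coxeter group. For all $c$, $W'$ and $L$ we have $I=N_W(W')/W'$. There is an $I$-invariant function $q$, from the reflections of $I^{ref}$ to $\cplx^\times$, such that
$$\hcal\cong I^{comp}\ltimes\mathsf{H}_q(I^{ref}),$$
where $I^{comp}$ acts by diagram automorphisms. The category $\overline{\oscr}_{c,W',L}$ is equivalent to the category of finite-dimensional modules over this algebra.
\end{theorem}

\begin{proof}
The class function $\chi_L$ vanishes off the elliptic elements, so it is $N$-invariant by Lemma \ref{fuse}. Since $\chi_L$ determines $L$, we get $N_L=N$.

Averaging a point of $C$ gives a base point $z\in C$ fixed by $I^{comp}$. The constant path at $z$ embeds $I^{comp}$ in $\pi_1(X^{reg};I)$ as a complement to $B_{I^{ref}}$. An element $d\in I^{comp}$ carries the path that defines $T_s$ to the path that defines $T_{dsd^{-1}}$. Therefore $\pi_1(X^{reg};I)=I^{comp}\ltimes B_{I^{ref}}$, with $I^{comp}$ acting by diagram automorphisms. For a reflection $s\in I^{ref}$ with hyperplane $Y$, write $Q_Y(T)=(T-1)(T+q_s)$. The function $q$ is $I$-invariant and nowhere zero. Each $T_Y$ with $e_Y=2$ is conjugate to an Artin generator, so the right-hand side of \eqref{filled} is $I^{comp}\ltimes\mathsf{H}_q(I^{ref})$. Now apply Theorem \ref{general}.
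\end{proof}

\subsection{Computing Parameters Via Characters}
The main theorem is now proved. We close with a formula for $q$. The method of \cite[Section 4.2]{LSA} computes in the Hecke algebra of $W$ and needs only the block of $L$. Ours computes with group characters but needs $\chi_L$.

By construction, $-q_s$ is a ratio of the two roots of $P_Y$, and $P_Y$ is defined in terms of $W''$ alone. So we may assume that $X$ is a line, $Y=\{0\}$ and $I=\{1,g\}$.

\begin{proposition}\label{parameters}
Write $\ind_{W'}^W\chi_L=\sum_\tau a_\tau\tau$. For $j=1,2$, the sum of the $j$-th powers of the roots of $P_Y$ is
$$\sum_\tau a_\tau\,e^{-\pi ij(h_\tau-h_\lambda)}\tr\big(g^j,\Hom_{W'}(\lambda,\tau)\big).$$
\end{proposition}

\begin{proof}
Let $M=\ind L$. As $V(M)\cong\hcal^*$, we must compute the trace of $T^j$ on $V(M)$. Take a finite projective resolution $F_\bullet\to M$. Projective objects have standard filtrations, so they are free over the polynomial ring. The functor $\res$ preserves them, because its right adjoint is exact. Hence the fiber of $\vcal(F_\bullet)$ at $b$ has homology $\Hom_{W'}(\lambda,\Tor_i^{\cplx[\hfr_{W'}]}(\cplx,\res M))$.

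The Euler element of $W'$ acts on $\res F_i/\mfr\res F_i$ as $\sum_{s\in S\cap W'}k_s(1-s)$, so this homology has weight $h_\lambda$. The Koszul complex shows that the weights of $\Tor_i$ lie in $h_\lambda+i+\ints_{\geq0}$. So the homology vanishes for $i>0$. Since $\vcal$ is exact on modules with standard filtrations, the trace on $V(M)$ is the sum of the traces on the fibers of the $\vcal(\Delta(\tau))$, with coefficients $a_\tau$. On $\vcal(\Delta(\tau))$ the connection \eqref{KZ} is $d+(h_\tau-h_\lambda)\,dt/t$, so $T$ acts by $e^{-\pi i(h_\tau-h_\lambda)}g$.
\end{proof}

For example, take $S_3\subset B_3$, with parameter $c_1$ on the sign changes and $1/3$ on the other reflections, and let $L=\cplx$. Then $\chi_L=\sum_i(-1)^i\Lambda^i\hfr_{S_3}$. Four irreducible representations of $B_3$ have $S_3$-invariants. The two of dimension $3$ have $a_\tau=0$. The two linear characters have $a_\tau=1$, with $h_\tau=0$ and $6c_1$, and $g=-1$ acts on them by $1$ and $-1$ respectively. So $P_Y=(T-1)(T+e^{-6\pi ic_1})$, in agreement with \cite[Table 1]{LSA}.

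\begin{thebibliography}{GGOR}

\bibitem[AHN]{AHN} J. Adams, X. He, S. Nie, \emph{From conjugacy classes in the Weyl group to semisimple conjugacy classes}, arXiv:1903.04089.

\bibitem[BE]{BE} R. Bezrukavnikov, P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009), 397--425.

\bibitem[BEG]{BEG} Yu. Berest, P. Etingof, V. Ginzburg, \emph{Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not. 2003, 1053--1088.

\bibitem[BMM]{BMM} M. Brou\'e, G. Malle, J. Michel, \emph{Towards spetses I}, Transform. Groups 4 (1999), 157--218.

\bibitem[BMR]{BMR} M. Brou\'e, G. Malle, R. Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math. 500 (1998), 127--190.

\bibitem[Br]{Br} E. Brieskorn, \emph{Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math. 12 (1971), 57--61.

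\bibitem[De]{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[EG]{EG} P. Etingof, V. Ginzburg, \emph{Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

\bibitem[Et]{Et} P. Etingof, \emph{Proof of the Brou\'e-Malle-Rouquier conjecture in characteristic zero (after I. Losev and I. Marin--G. Pfeiffer)}, Arnold Math. J. 3 (2017), 445--449.

\bibitem[GGJL]{GGJL} S. Griffeth, A. Gusenbauer, D. Juteau, M. Lanini, \emph{Parabolic degeneration of rational Cherednik algebras}, arXiv:1502.08025.

\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, \emph{On the category $\oscr$ for rational Cherednik algebras}, Invent. Math. 154 (2003), 617--651.

\bibitem[GM]{GM} I. Gordon, M. Martino, \emph{Monodromy of partial KZ functors for rational Cherednik algebras}, in: Symmetries, Integrable Systems and Representations, Springer, 2013.

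\bibitem[GP]{GP} M. Geck, G. Pfeiffer, \emph{Characters of Finite Coxeter Groups and Iwahori-Hecke Algebras}, Oxford University Press, 2000.

\bibitem[HL]{HL} R. Howlett, G. Lehrer, \emph{Induced cuspidal representations and generalised Hecke rings}, Invent. Math. 58 (1980), 37--64.

\bibitem[How]{How} R. Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. 21 (1980), 62--80.

\bibitem[Lo]{Lo} I. Losev, \emph{On isomorphisms of certain functors for Cherednik algebras}, Represent. Theory 17 (2013), 247--262.

\bibitem[LSA]{LSA} I. Losev, S. Shelley-Abrahamson, \emph{On refined filtration by supports for rational Cherednik categories $\oscr$}, arXiv:1612.08211.

\bibitem[MM]{MM} I. Marin, J. Michel, \emph{Automorphisms of complex reflection groups}, Represent. Theory 14 (2010), 747--788.

\bibitem[MS]{MS} G. Malle, B. Sp\"ath, \emph{Characters of odd degree}, Ann. of Math. 184 (2016), 869--908.

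\bibitem[Sh]{Sh} P. Shan, \emph{Crystals of Fock spaces and cyclotomic rational double affine Hecke algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 147--182.

\bibitem[SS]{SS} S. Shelley-Abrahamson, A. Sun, \emph{Towards a classification of finite-dimensional representations of rational Cherednik algebras of type D}, preprint.

\bibitem[Wi]{Wi} S. Wilcox, \emph{Supports of representations of the rational Cherednik algebra of type A}, arXiv:1012.2585.

\end{thebibliography}

\end{document}
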